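\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{\textbf{Queuing Networks with Varying Topology -- Collapse and Metastability.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the FIFO network on $\Z^d$ whose servers, $N$ to a node, swap places and carry their queues with them. We prove that it is unstable for all $d$ and $N$, at every positive arrival rate $\lambda$ and every positive swap rate: from any initial state, each queue grows like $\lambda t$. This proves a conjecture of Baccelli, Rybko, Shlosman and Vladimirov, and extends it to all dimensions. We also prove that at low load the collapse is preceded by a metastable phase of duration $e^{\Theta(N)}$. The Non-Linear Markov Process describes the network uniformly up to time $e^{cN}$, and fails to do so after time $e^{CN}$.
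\end{abstract}

\section{Introduction}

This paper is about a queuing network whose servers move. They sit at the nodes of a graph, and neighbors swap places at random times, each keeping its queue. Every customer has a fixed destination. It waits, is served, makes one step towards the destination, and waits again. The longer it waits, the farther it is carried, and the more services it will need. So long queues create work, and one wants to know whether a low load can keep this feedback under control.

The model was introduced by Baccelli, Rybko and Shlosman \cite{BRS} as a setting for this question. They put $N$ servers at each node and showed that, on bounded time intervals, the network converges as $N\rightarrow\infty$ to a Non-Linear Markov Process (NLMP). With Vladimirov \cite{BRSV}, they then proved that for any arrival rate the network on a large enough \emph{finite} regular graph is transient. They also proved that the NLMP on a cycle or on $\Z^1$ has stationary states at low load. Two problems were left open there. The authors expected the infinite network on $\Z^1$ to be unstable too. They also explained the disagreement between finite and infinite $N$ by metastability, and suggested that it ends through the formation of critical overloaded regions, as in the kinetic Ising model \cite{SS}.

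We solve both problems, in every dimension. \textbf{The network on $\Z^d$ collapses at every positive load.} Its throughput tends to zero, and for $d\geq3$ only finitely many customers are ever delivered to a given node. This is so even if every customer enters at its own destination, in which case the motionless network is a family of independent stable queues. On the other hand, \textbf{at low load the collapse takes a time exponential in $N$}, and the mean-field approximation is valid for an exponentially long time. Metastability of mean-field networks has been studied before for loss networks \cite{AFRT,T}, where the queues are bounded and the network moves between several equilibria. Here the network is infinite and has no equilibrium at all.

The argument of \cite{BRSV} starts with all queues long and lets the positions of the servers mix. Each server then receives transit customers about as fast as it serves, so it gains at rate about $\lambda$. Our Proposition \ref{drift} is a local version of this observation. The difficulty on $\Z^d$ is the boundary. An overloaded region is surrounded by almost empty servers, which diffuse into it. Its long queues diffuse out, and may drain there at rate $1$, against a gain of only $\lambda$ inside.

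The region grows nevertheless, for the following reason. Trace backwards the path of a server that is now near the boundary. On any one time scale, it is unlikely to have spent almost all of its time inside. But a large region offers many time scales, and with high probability this happens on at least one of them. One scale suffices to make the queue long. Hence almost all servers near the boundary are overloaded, and the boundary advances.

\section{Formulation of the Main Results}

\subsection{Network Description}

The \emph{nodes} of the network $\K_N$ are the points of $\Z^d$. We write $|x|$ for the $\ell^1$ norm, $e$ for any of the $2d$ unit vectors, and $B_R=\Z^d\cap[-R,R]^d$. A node $x$ has $N\geq1$ \emph{sites} $(x,1),\dots,(x,N)$, and each site holds one server. The case $N=1$ is the original network, with no mean-field modification.

A server holds a finite FIFO queue. The state of the queue is the list of the destinations of its customers, together with the amount $\tau$ of service received by the first one. A state of the network is any assignment of such queues to the sites. For a server $s$, let $X_s(t)$ be its node and $Q_s(t)$ the length of its queue.

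The next two subsections give the dynamics and the theorems. Section \ref{motion} contains three facts about the motion of the servers. Section \ref{collapse} proves the collapse, and Section \ref{meta} treats the metastable phase.

\subsection{Possible Jumps and their Rates}

\textbf{External arrivals.} Customers arrive at each site at rate $\lambda>0$. A customer arriving at node $x$ gets the destination $x+z$ with probability $\pi(z)$.

\medskip\noindent\textbf{Service completions.} The service times are i.i.d.\ with mean $1$. Their hazard rate $\varphi$ satisfies $1/\Gamma\leq\varphi(\tau)\leq\Gamma$ for some $\Gamma\geq1$. A customer with destination $D$ whose service ends at node $x$ leaves the network if $|x-D|\leq1$. Otherwise, with probability $r(x-D,e)$, it joins the queue at a uniformly chosen site of the node $x+e$. The routing kernel $r\geq0$ is arbitrary, subject to
\begin{equation}\label{routing}
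\sum_e r(z,e)=\mathbf{1}\{|z|>1\}.
\end{equation}
The \emph{greedy} routing of \cite{BRS} picks $e$ uniformly among those with $|z+e|<|z|$.

\medskip\noindent\textbf{Swaps.} Any two servers at adjacent nodes swap at rate $\beta/N$, where $\beta>0$.

\medskip
We build the process from independent marked Poisson clocks. A service clock has rate $\Gamma$, and a ring completes the current service if its uniform mark is below $\varphi(\tau)/\Gamma$. Further marks determine the routing. The clocks that can affect a node ring at total rate at most $CN$, and a ring involves at most two adjacent nodes. Counting paths gives
\begin{equation}\label{chain}
\PP\left(\begin{array}{c}\text{a time-ordered chain of rings in }[0,t]\\ \text{leads from outside }B_R\text{ to }0\end{array}\right)\leq\frac{(CNt)^R}{R!}.
\end{equation}
So the process is well defined from every initial state. Let $\mathcal{F}_t$ be its filtration. The motion of the servers is governed by the swap clocks alone. Therefore the service rings seen by the individual servers are independent Poisson processes, independent of the motion.

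\subsection{Main Results}

\begin{theorem}\label{main1}
Let $d\geq1$, $\lambda>0$ and $\beta>0$ be arbitrary.

\textbf{1.} For every $\varepsilon>0$ there is $C=C(d,\lambda,\beta,\Gamma,\varepsilon)$ with the following property. For every $N\geq1$, every initial state and every $t\geq e^{CN}$, with probability at least $1-\exp(-t^{1/100})$,
\[
|Q_s(u)-Q_s(0)-\lambda u|\leq\varepsilon u
\]
for all $u\geq t$ and all servers $s$ such that $X_s(0)$ or $X_s(u)$ lies in $B_u$. In particular, $Q_s(u)/u\rightarrow\lambda$ almost surely for every $s$, and $\K_N$ has no stationary distribution.

\textbf{2.} Let the network start empty. For some $C=C(d,\lambda,\beta,\Gamma)$ and all $t\geq e^{CN}$, the customers with a given destination leave at mean rate at most $CNt^{-d/2}$. Hence for $d\geq3$ almost surely only finitely many of them ever leave.
\end{theorem}

For the second theorem we take the setting of \cite{BRSV}: exponential service times and greedy routing. A queue is then just a finite word of destinations, so the set of queues is countable. Let the network start empty. Denote by $n_x(t)$ the number of customers at node $x$, and by $\nu_N(t)$ the law of the queue at site $(0,1)$. Let $\mu(t)$ be the law of the queue at the origin in the NLMP started empty.

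By Theorem 1 of \cite{BRS}, for each fixed $t$ the empirical distribution of the $N$ queues at the origin converges in probability to $\mu(t)$. Taking expectations, we get, in total variation,
\begin{equation}\label{finite}
\Vert\nu_N(t)-\mu(t)\Vert\rightarrow0\quad\text{as }N\rightarrow\infty,\text{ for each fixed }t.
\end{equation}
This is the only earlier result on these networks that we use, and we need it only for Part 2 below.

\begin{theorem}\label{main2}
Let the service times be exponential, the routing greedy, and $\sum_z|z|^{d+3}\pi(z)<\infty$. There are $\lambda_0,K>0$, depending on $d,\beta,\pi$, such that for every $\lambda\in(0,\lambda_0]$ there are $0<c<C<\infty$ for which the initially empty network has the following properties as $N\rightarrow\infty$.

\textbf{1.} With probability tending to one, $n_0(t)\leq K\lambda N$ for all $t\leq e^{cN}$.

\textbf{2.} We have $\sup_{t\leq e^{cN}}\Vert\nu_N(t)-\mu(t)\Vert\rightarrow0$. Moreover, as $t\rightarrow\infty$, $\mu(t)$ converges in total variation to a probability measure on finite queues.

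\textbf{3.} With probability tending to one, for all $t\geq e^{CN}$ every queue at the origin has length at least $\lambda t/2$.
\end{theorem}

\section{The Motion of the Servers}\label{motion}

In this section and the next one, all constants and all $o(1)$ terms are \emph{uniform in $N$ and in the initial state}.

Each $X_s$ is a random walk that jumps at rate $\beta$ in each direction. Its transition function $p_u$ satisfies the standard bounds
\begin{equation}\label{heat}
\max_xp_u(x)\leq Cu^{-d/2},\qquad\sum_x|p_u(x+e)-p_u(x)|\leq Cu^{-1/2}.
\end{equation}
The nodes $(X,X')$ of two distinct servers form a Markov chain. It has the rates of two independent walks, except when $|X-X'|=1$. In that case the two are exchanged at rate $\beta/N$, and each joins the other at rate $\beta(1-1/N)$. The chain is reversible for the weight equal to $1$ off the diagonal and to $1-1/N$ on it. Let $P_u^e$ be its law at time $u$, when started from $(e,0)$.

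Comparisons of the following kind are known for the exclusion process, see \cite{A}. We need labelled particles and uniformity in $N$, so we give a proof.

\begin{proposition}\label{pair}
As $u\rightarrow\infty$, $\ \sum_{x,x'}|P_u^e(x,x')-p_u(x)p_u(x')|\rightarrow0$.
\end{proposition}

\begin{proof}
Let $Z$ be the first coordinate of $X-X'$. It is a martingale with bounded jumps and rates, and from every state it makes jumps of size one at rate at least $2\beta$. Let $\psi$ be the even convex function with $\psi''=\mathbf{1}_{[-2,2]}$. The drift of $\psi(Z)$ is at least $\beta\mathbf{1}\{|Z|\leq1\}$, and $|\psi'|\leq2$. Hence
\[
\beta\,\E\int_0^u\mathbf{1}\{|Z_v|\leq1\}\,dv\leq2\,\E|Z_u-Z_0|\leq C\sqrt u.
\]
Couple $Y=(X,X')$ with a pair $\tilde Y$ of independent walks started from $(0,0)$. Let the two pairs make the same jumps when $|X-X'|\geq2$, and independent jumps otherwise. Then $Y-\tilde Y$ is a martingale that moves only while $|Z|\leq1$. So $\E|Y_v-\tilde Y_v|^2\leq C\sqrt u$ for $v\leq u$ and $u\geq1$.

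Put $w=u^{4/5}$. With probability $1-o(1)$, at time $u-w$ we have $|Y-\tilde Y|\leq u^{1/3}$, and the two independent walks are more than $2u^{9/20}$ apart. Then also $|X-X'|>u^{9/20}$. Condition on such positions. By Doob's inequality, two independent walks this far apart come within distance $1$ during time $w$ with probability at most $Cwu^{-9/10}=o(1)$. So, up to $o(1)$ in total variation, $Y$ evolves in the remaining time as an independent pair. By (\ref{heat}), the conditional laws of $Y_u$ and $\tilde Y_u$ differ by at most $Cu^{1/3}w^{-1/2}+o(1)=o(1)$.
\end{proof}

The next proof is a trajectory version of the heat flow argument of Carlen, Lieb and Loss for permanents \cite{CLL}.

\begin{proposition}\label{conc}
Take $n$ distinct servers. For each $i\leq n$, let $E_i$ be an event of probability at most $q$ that depends only on the nodes of the $i$-th server at finitely many given times. Then the probability that at least $3qn$ of these events occur is at most $e^{-qn/2}$.
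\end{proposition}

\begin{proof}
The martingale $M_i(v)=1+\PP(E_i\mid\mathcal{F}_v)$ takes values in $[1,2]$ and depends only on the trajectory of the $i$-th server. It is absolutely continuous between the jumps of that server. So at most two of the $M_i$ jump at any time. Put $\Pi=\prod_iM_i^{1/2}$. Since $\sqrt{(1+a)(1+a')}-1\leq(a+a')/2$, we have
\[
d\Pi(v)\leq\frac12\,\Pi(v-)\sum_i\frac{dM_i(v)}{M_i(v-)},
\]
and $\Pi$ is a supermartingale. If $S$ is the number of events that occur, this gives $\E\,2^{S/2}\leq(1+q)^{n/2}$. Therefore $\PP(S\geq3qn)\leq2^{-3qn/2}e^{qn/2}\leq e^{-qn/2}$.
\end{proof}

\begin{proposition}\label{scales}
For any $\delta,q\in(0,1)$ there is an integer $J$ such that for all large integers $L$ the walk $X$ started from $0$ has, with probability at least $1-q$, the following property. For some integer $k\in[L,JL]$, all coordinates of $X(aL)$ lie in $(3L,JL)$ for every integer $a\in[\delta k,k]$.
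\end{proposition}

\begin{proof}
Let $W$ be the Brownian limit of $v\mapsto X(L^2v)/L$. For $n=1,2,\dots$ consider the event that all coordinates of $W$ exceed $3\sqrt n$ throughout $[\delta n,n]$. By scaling, these events have the same positive probability. So infinitely many of them occur with positive probability, and this probability is one, because the tail field of $W$ is trivial. Thus, if $J$ is large, then with probability greater than $1-q$ there is $n\leq J$ such that all coordinates of $W$ lie in $(3,J)$ throughout $[\delta n,n]$. This is an open condition on the path. Donsker's theorem gives the claim, with $k=nL$.
\end{proof}

\section{The Proof of Collapse}\label{collapse}

\subsection{The Drift of a Queue in a Congested Region}

Given $T\geq1$, call a server \emph{short} if it has fewer than $2\Gamma T$ customers. Call a node $x$ \emph{$(T,\eta)$-congested} if, for every $y\in x+B_T$, the fraction of short servers in the box $y+B_{T^{1/4}}$ is at most $\eta$. This condition involves only the lengths of the queues, and not the destinations.

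\begin{proposition}\label{drift}
For every $\varepsilon>0$ there is $T_0(\varepsilon)$ such that the following holds for $T\geq T_0(\varepsilon)$. If a server $s$ starts at a $(T,\eta)$-congested node, then
\[
\E\,[Q_s(T)-Q_s(0)]\geq(\lambda-\eta-\varepsilon)T.
\]
If $\eta=0$, this expectation is also at most $(\lambda+\varepsilon)T$.
\end{proposition}

\begin{proof}
The idea is that under FIFO a long queue emits, up to time $T$, only customers that it held at time $0$. Their destinations are independent of the later motion.

\textbf{A. Departures.} For a server that is never idle, $\E\varphi(\tau(u))\rightarrow1$ as $u\rightarrow\infty$, uniformly in $\tau(0)$. Indeed, two copies of $\tau$ driven by the same clock are reset together at rate at least $1/\Gamma$, and the stationary completion rate is $1$. Idle periods only postpone completions. So the mean number of departures from $s$ in $[0,T]$ is at most $(1+o(1))T$. If $\eta=0$, it equals $(1+o(1))T$, since $s$ cannot become idle unless its clock rings at least $2\Gamma T$ times.

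\textbf{B. Arrivals.} External arrivals contribute $\lambda T$. The mean rate of transit arrivals to $s$ at time $u$ is
\[
I(u)=\frac1N\sum_{s'\neq s}\sum_e\E\Big[\mathbf{1}\{Q_{s'}>0,\ X_s=X_{s'}+e\}\,\varphi(\tau_{s'})\,r(X_{s'}-D_{s'},e)\Big].
\]
Here $D_{s'}$ is the destination of the first customer of $s'$, and everything is taken at time $u$. We have $0\leq I(u)\leq2d\Gamma$. So it suffices to show, uniformly in $u\in[T^{3/4},T]$, that $I(u)\geq1-\eta-o(1)$, and that $I(u)\leq1+o(1)$ if $\eta=0$.

Let $s$ start at $x$ and $s'$ at $x'\neq x$. By reversibility,
\[
\PP\big(X_s(u)=y+e,\ X_{s'}(u)=y\big)=P_u^e(x-y,x'-y).
\]
For each of the other $N-1$ servers starting at $x$, the same formula holds with the extra factor $N/(N-1)$. Put $\Lambda=(x+B_{u^{2/3}})\setminus\{x\}$. By Proposition \ref{pair}, the servers starting outside $\Lambda$ contribute to $I(u)$ at most
\[
2d\Gamma\sum_{x'\notin\Lambda}p_{2u}(x-x')+o(1)=o(1).
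\]
The outcomes in which the clock of $s'$ rings at least $2\Gamma T$ times by time $u$ also contribute $o(1)$ in total, because the clock is independent of the motion.

Now let $s'$ start at $x'\in\Lambda$ and not be short. Condition on its clock, with fewer than $2\Gamma T$ rings. Then $s'$ is busy, $\tau_{s'}$ and $D=D_{s'}$ are determined, and the law of the motion is unchanged. The corresponding term of $NI(u)$ is $\varphi(\tau_{s'})$ times
\[
\sum_{y,e}P_u^e(x-y,x'-y)\,r(y-D,e).
\]
By (\ref{routing}) and (\ref{heat}), whatever $D$ is, this sum differs from $p_{2u}(x-x')$ by at most
\[
Cu^{-d}+\sum_{y,e}\big|P_u^e(x-y,x'-y)-p_u(x-y)p_u(x'-y)\big|.
\]
The first term accounts for the $2d+1$ nodes $y$ with $|y-D|\leq1$. The sum of these errors over $x'\in\Lambda$ is $Cu^{-d/3}+o(1)$. Let $\ell(x')$ be the initial fraction of short servers at $x'$. Averaging over the clocks and using Part A, we find that the servers which are not short contribute
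\[
1-\sum_{x'}p_{2u}(x-x')\,\ell(x')+o(1).
\]
If $\eta=0$, there are no short servers in $\Lambda$, and the upper bound follows. For the lower bound, replace $\ell(x')$ by its average over $x'+B_{T^{1/4}}$. By (\ref{heat}) this changes the sum by at most $CT^{1/4}u^{-1/2}=o(1)$. The average is at most $\eta$ on $x+B_T$, and $p_{2u}$ has mass $o(1)$ outside $B_T$.
\end{proof}

We will add up this drift over consecutive windows of length $T$. For a server $s$ put
\[
\xi_j=Q_s((j+1)T)-Q_s(jT),\qquad\zeta_j=\xi_j-\E[\xi_j\mid\mathcal{F}_{jT}].
\]
In every state $\E[\xi_j\mid\mathcal{F}_{jT}]\geq-\Gamma T$. The length $Q_s$ changes by $\pm1$ at rate at most $\lambda+(2d+1)\Gamma$, so $\E[e^{|\zeta_j|/T}\mid\mathcal{F}_{jT}]\leq C$. Hence $\E[e^{\theta\zeta_j/T}\mid\mathcal{F}_{jT}]\leq e^{C\theta^2}$ for $|\theta|\leq1/2$. The exponential Chebyshev inequality gives, uniformly in $T\geq1$,
\begin{equation}\label{mart}
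\PP\big(|\zeta_i+\dots+\zeta_{i+k-1}|\geq\varepsilon kT\big)\leq2e^{-c(\varepsilon)k},\qquad c(\varepsilon)>0.
\end{equation}

\subsection{The Growth of a Droplet}

We say that a state has an \emph{$L$-droplet} if fewer than $N/L$ of the servers in $B_{L^3}$ have less than $L^3$ customers. For $L\geq N$ this allows no exceptions. The following proposition is the main step of the paper.

\begin{proposition}\label{growth}
There is $L_0$, independent of $N$, such that the following holds for all integers $L\geq L_0$. If the initial state has an $L$-droplet, then with probability at least $1-\exp(-L^{1/5})$ there is a $2L$-droplet at all times $t\in[L^6,L^7]$.
\end{proposition}

\begin{proof}
Put $\delta=\min(\lambda,1)/(16\Gamma)$, and take $J$ from Proposition \ref{scales} with $q=\delta/6$. We use windows of length $T=L$, with $L$ large. By Proposition \ref{drift},
\begin{equation}\label{gain}
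\E[\xi_j\mid\mathcal{F}_{jL}]\geq\lambda L/2\quad\text{if }X_s(jL)\text{ is }(L,\delta)\text{-congested at time }jL.
\end{equation}
We will show that the congestion covers the growing boxes $B_{\rho_i}$, where
\[
\rho_i=L^2+i/J,\qquad0\leq i\leq L^6.
\]
Parts A and B define two likely events. On their intersection the rest of the argument is deterministic.

\textbf{A. Regular servers.} Call a server \emph{regular} if
\begin{itemize}
\item in each window $[jL,(j+1)L]$ with $j\leq L^6$, it makes at most $4d\beta L$ jumps and its clock rings at most $2\Gamma L$ times;
\item every sum of $k\geq L$ consecutive terms $\zeta_j$, with $j\leq L^6$, is at least $-\delta kL$.
\end{itemize}
By Poisson tail bounds and (\ref{mart}), a server is irregular with probability at most $e^{-cL}$. At most $CNL^{8d}$ servers start in $B_{L^8}$. The mean number of other servers that visit $B_{L^7}$ by time $L^7$ is at most $Ne^{-L}$. By Markov's inequality, with probability at least $1-e^{-c'L}$,
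\begin{equation}\label{regular}
\text{fewer than }N/(2L)\text{ irregular servers visit }B_{L^7}\text{ by time }L^7.
\end{equation}

\textbf{B. Lucky servers.} Let $JL<i\leq L^6$, and let a server be at $x\in B_{\rho_i+2L}$ at time $iL$. Call it \emph{lucky at step $i$} if there is an integer $k\in[L,JL]$ such that
\begin{equation}\label{lucky}
X_s(jL)\in B_{\rho_j}\quad\text{for all integers }j\in[i-k,\,i-\delta k].
\end{equation}
Seen backwards from time $iL$, the motion of the servers has the same law as forwards. Apply Proposition \ref{scales} to the backward path from $x$, orienting each coordinate axis from $x$ towards the origin (arbitrarily, if that coordinate of $x$ is zero). For large $L$ we have $JL\leq\rho_i-L$. So a displacement with all oriented coordinates in $(3L,JL)$ takes $x$ into $B_{\rho_i-L}$, and this box lies in $B_{\rho_j}$ for $j\geq i-JL$.

Thus the server found at a given site is lucky unless an event of probability at most $\delta/6$ occurs, and this event depends on finitely many positions of its backward path. A translate of $B_{L^{1/4}}$ holds at least $L^{1/4}$ servers. We use Proposition \ref{conc} and a union bound over polynomially many pairs $(i,y)$. With probability at least $1-\exp(-cL^{1/4})$,
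\begin{equation}\label{manylucky}
\begin{array}{c}
\text{for all }JL<i\leq L^6\text{ and }y\in B_{\rho_i+L},\text{ the fraction of servers}\\
\text{in }y+B_{L^{1/4}}\text{ that are not lucky at step }i\text{ is below }\delta/2.
\end{array}
\end{equation}
From now on we assume (\ref{regular}) and (\ref{manylucky}). For large $L$ their intersection has the required probability.

\textbf{C. The congestion spreads.} We show by induction on $i\leq L^6$ that all nodes of $B_{\rho_i}$ are $(L,\delta)$-congested at time $iL$. Only the servers in $B_{\rho_i+2L}\subset B_{L^7}$ matter for this.

Let $i\leq JL$. A regular server in that box has moved by at most $4d\beta JL^2$, so it started in $B_{L^3}$. It has lost at most $2\Gamma JL^2$ customers. So it is not short, unless it is one of the exceptions in the initial droplet. Altogether the box holds fewer than $2N/L\leq\delta N$ short servers, which proves the claim.

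Let $i>JL$, and let $s$ be regular and lucky at step $i$, with $k$ as in (\ref{lucky}). By the induction hypothesis, (\ref{gain}) applies to all but at most $\delta k$ of the windows $j=i-k,\dots,i-1$. Therefore
\[
Q_s(iL)\geq\sum_{j=i-k}^{i-1}\xi_j\geq kL\Big[(1-\delta)\frac\lambda2-\delta\Gamma-\delta\Big]\geq\frac{\lambda L^2}4\geq2\Gamma L.
\]
So every short server is irregular or unlucky. In each box $y+B_{L^{1/4}}$ with $y\in B_{\rho_i+L}$, such servers make up a fraction at most $1/(2L)+\delta/2\leq\delta$. This completes the induction.

\textbf{D. The new droplet.} Let $t\in[L^6,L^7]$ and $i=\lfloor t/L\rfloor\geq L^5$. Let $s$ be a regular server that is in $B_{8L^3}$ at time $t$. For $i-L^3\leq j<i$ we have $X_s(jL)\in B_{CL^4}\subset B_{\rho_j}$. By Part C and (\ref{gain}),
\[
Q_s(t)\geq L^4(\lambda/2-\delta)-2\Gamma L\geq8L^3.
\]
By (\ref{regular}), there is a $2L$-droplet at time $t$.
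\end{proof}

\subsection{Nucleation}

\begin{proposition}\label{nucl}
There is $C$ such that for every $N$, every initial state, every node $x$ and every $t\geq e^{CN}$,
\[
\PP\big(\text{some queue at }x\text{ has length below }t^{1/3}\text{ at time }t\big)\leq\exp(-t^{1/70}).
\]
\end{proposition}

\begin{proof}
We use a restart argument, as is customary for growth models \cite{D}. We may take $x=0$. Put $L_k=2^kL_0$, where $L_0\geq65$ is so large that Proposition \ref{growth} applies and $\sum_k\exp(-L_k^{1/5})\leq1/2$. Put $t_0=1$ and $t_{k+1}=t_k+L_k^6$. Then $t_{k+2}\leq t_k+L_k^7$ and $t_{k+2}\leq2L_{k+1}^6$.

An \emph{attempt} fails at time $\sigma=1$ if there is no $L_0$-droplet at time $1$. Otherwise it fails at time $\sigma=t_{k+2}$, where $k\geq0$ is the first index such that the state lacks an $L_{k+1}$-droplet at some time in $[t_{k+1},t_{k+2}]$. If there is no such $k$, the attempt succeeds and $\sigma=\infty$. Note that $\sigma$ is a stopping time.

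Suppose that during $[0,1]$ no swap or service clock rings at the sites of $B_{L_0^3}$, and that each of these sites gets at least $L_0^3$ external customers. This has probability at least $e^{-CN}$, and it creates an $L_0$-droplet. By Proposition \ref{growth} and the Markov property, from every state
\[
\PP(\sigma=\infty)\geq e^{-C_1N},\qquad\PP(u<\sigma<\infty)\leq C\exp(-cu^{1/30})\quad(u\geq1).
\]
After each failure we start a new attempt. Let $t\geq e^{4C_1N}$ and $n=\lfloor\sqrt t\rfloor$. The first $n$ attempts all fail with probability at most $\exp(-nt^{-1/4})$. One of them fails after lasting more than $\sqrt t/2$ with probability at most $Cn\exp(-ct^{1/60})$. Outside these two events, a successful attempt starts by time $t/2$. If $t\geq e^{CN}$ with $C$ large, then at time $t$ there is an $L$-droplet with $L\geq(t/4)^{1/6}\geq N$. So all queues at the origin have length at least $L^3\geq t^{1/3}$.
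\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\textbf{1.} Fix $\varepsilon<1/2$ and $T=T_0(\varepsilon)$. Let $u=nT\geq e^{CN}$, where $n$ is an integer and $C$ is large; in particular $N\leq\log u$. Consider the following events.
\begin{itemize}
\item At the times $jT$ with $\varepsilon n\leq j\leq n$, there are no short servers in $B_{3u^2}$.
\item Up to time $u+T$, the servers that start in $B_{u^2}$ stay in $B_{2u^2}$, and no other server enters $B_{2u}$.
\item For each server that starts in $B_{u^2}$, we have $|\sum_{\varepsilon n\leq j<n}\zeta_j|\leq\varepsilon u$, and $Q_s$ makes at most $2(\lambda+(2d+1)\Gamma)\varepsilon u$ jumps during $[0,\varepsilon u+T]\cup[u,u+T]$.
\end{itemize}
By Proposition \ref{nucl}, the bound (\ref{mart}) and Poisson tail bounds, all three hold with probability at least $1-\exp(-u^{1/80})$. On these events, Proposition \ref{drift} with $\eta=0$ gives $|\E[\xi_j\mid\mathcal{F}_{jT}]-\lambda T|\leq\varepsilon T$ for $\varepsilon n\leq j<n$ and all servers that start in $B_{u^2}$. For these servers,
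\[
|Q_s(u')-Q_s(0)-\lambda u'|\leq C'\varepsilon u\quad\text{for all }u'\in[u,u+T],
\]
where $C'$ does not depend on $\varepsilon$. They include all servers with $X_s(0)$ or $X_s(u')$ in $B_{u'}$. Summing the exceptional probabilities over $n\geq\lfloor t/T\rfloor$ and renaming $\varepsilon$, we get the stated bound. There is no stationary distribution, because by Proposition \ref{nucl} the queue at a fixed site tends to infinity in probability, uniformly in the initial state.

\textbf{2.} By translation invariance, the rate in question is $N$ times the mean rate at which customers leave the network from one given server $s$. Put $v=\min(\lambda,1)\,t/(8\Gamma)$. By Part 1, outside an event of probability $O(t^{-d/2})$, we have $Q_s(t-v)\geq2\Gamma v$, and the clock of $s$ rings fewer than $2\Gamma v$ times in $[t-v,t]$. Then the destination of the first customer at time $t$ is determined by $\mathcal{F}_{t-v}$ and that clock. The displacement of $s$ during $[t-v,t]$ is independent of both. So $s$ is within distance $1$ of this destination with probability at most $(2d+1)\max_xp_v(x)\leq Ct^{-d/2}$. The completion rate is at most $\Gamma$, which proves the bound. For $d\geq3$ it is integrable in $t$.
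\end{proof}

\section{The Proof of Metastability}\label{meta}

We now work under the assumptions of Theorem \ref{main2}, with $\varphi\equiv\Gamma=1$. Part 3 of that theorem follows from Theorem \ref{main1} with $\varepsilon=\lambda/2$, so it remains to prove Parts 1 and 2. Unless stated otherwise, constants in this section depend neither on $N$ nor on $\lambda$. The notation $\sum\mathrm{rate}\cdot U$ stands for the sum of a quantity $U$ over all transitions from the current state, weighted by their rates.

\subsection{The Weight of a Customer}

For a customer that is alone in the network, the vector $z=x-D$ is a Markov chain, killed when the customer leaves. Its generator is
\[
\mathcal{L}f(z)=\beta\sum_e[f(z+e)-f(z)]+\sum_er(z,e)f(z+e)-f(z).
\]

\begin{proposition}\label{lyap}
There are a function $f\geq0$ and a constant $C_0$ such that $\mathcal{L}f\leq-1$ and $|f(z+e)-f(z)|\leq C_0$ everywhere, and $f(z)\leq C_0$ for $|z|\leq1$.
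\end{proposition}

\begin{proof}
Let $f_0$ be the Euclidean norm. The swaps contribute $O(1/|z|)$ to $\mathcal{L}f_0(z)$. A greedy step never increases $f_0$, and with probability at least $1/d$ it shortens the largest coordinate. So $\mathcal{L}f_0\leq-\frac12d^{-3/2}$ outside a finite set $\Lambda$. Let $f_1(z)$ be the mean total time that the chain started from $z$ spends in $\Lambda$. From any point of $\Lambda$ the chain is killed within unit time with probability bounded below, so $f_1$ is bounded. Also $\mathcal{L}f_1=-\mathbf{1}_\Lambda$. Take $f=2d^{3/2}f_0+Cf_1$ with $C$ large.
\end{proof}

Put $A=1+2d\beta C_0$, and let $H\geq A+C_0$ be a constant to be chosen. A customer $c$ with destination $D$, standing in position $j\geq1$ of a queue at node $x$, has the \emph{weight}
\[
h_c=H+A(j-1)+f(z),\qquad z=x-D.
\]
When its server moves or completes a service, we define the \emph{nominal increment} $\Delta_c$. It is $f(z+e)-f(z)$ if $c$ is displaced by $e$, either with its server or after its own service. It is $-A$ if $c$ advances in the queue, and $-f(z)$ if $c$ leaves. These transitions have total rate $2d\beta+1$, and
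\begin{equation}\label{nominal}
|\Delta_c|\leq A+C_0,\qquad\sum\mathrm{rate}\cdot\Delta_c\leq-1.
\end{equation}
For $j=1$ this is Proposition \ref{lyap}, and for $j>1$ it follows from the choice of $A$. Giving weight $0$ to a customer that has left, we see that the true increment of $h_c$ is at most $\Delta_c$, with one exception: it is $\Delta_c+AQ'$ when $c$ joins a queue of length $Q'$.

\subsection{The Pruned Networks}

Put $b=K\lambda$, with $K\geq1$ to be chosen. We run two networks on the same clocks and marks. Both start empty, and the second admits external customers only after a given time $t_*\geq0$. Whenever a transition leaves more than $bN$ customers at a node in either network, we empty that node in both. We call the result the \emph{pruned networks}. In each of them, at all times,
\begin{equation}\label{small}
\begin{array}{c}
\text{the average queue length at every node is at most }b,\text{ and}\\
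\text{every server gets transit customers at rate at most }2db.
\end{array}
\end{equation}
For either pruned network, let $n^M(t)$ be the number of customers at the origin that have weight at least $M$. Thus $n^H(t)$ counts all customers there.

\begin{proposition}\label{expo}
There are $H,K,\theta,\lambda_0>0$ such that for $\lambda\leq\lambda_0$, for all $N,t,t_*$, and for all $M\geq H$,
\[
\E\exp\big(\theta n^M(t)\big)\leq\exp\Big(\frac{\theta bNH^2}{6M^2}\Big).
\]
\end{proposition}

\begin{proof}
The sum of the weights is not suitable for exponential estimates, because one swap can move many customers. We will truncate the weights at a level that depends on the distance to the space-time point $(0,t)$. This makes all jumps bounded.

By (\ref{chain}) and Fatou's lemma, we may assume that external customers arrive only in a finite box. Their number up to time $t$ is then dominated by a Poisson variable, which justifies the use of Dynkin's formula below. In this proof $C$ does not depend on $H$, $K$ or the small parameter $\kappa\in(0,1)$; such dependence is shown by a subscript.

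\textbf{A. The functional.} Put $\alpha=d+3$ and $\Phi(y)=\min(1,y)^\alpha$. At time $v\leq t$ let
\[
m_s=M+\kappa(|X_s|+t-v),\qquad V=\sum_s\Big[\sum_{c\in s}\Phi\Big(\frac{h_c}{m_s}\Big)+\sum_{j=1}^{Q_s}\Phi\Big(\frac j{m_s}\Big)\Big].
\]
Then $V(0)=0$ and $V(t)\geq n^M(t)$. Pruning can only decrease $V$. For $c\in s$ put
\[
g_c=\alpha h_c^{\alpha-1}m_s^{-\alpha}\,\mathbf{1}\{h_c<m_s\},\qquad a_s=\Phi(Q_s/m_s),\qquad G_s=a_s+\sum_{c\in s}g_c.
\]
The weight of a customer is at least its position in the queue. So at most $m_s$ of the terms $g_c$ are non-zero, each is at most $\alpha/m_s$, and $G_s\leq\alpha+1$.

\textbf{B. Swaps and services.} Write $m=m_s$, and let $|m'-m|\leq\kappa$. If $H$ is large, depending on $\kappa$, then
\begin{equation}\label{taylor}
\Phi\Big(\frac{h_c+\Delta_c}{m'}\Big)-\Phi\Big(\frac{h_c}m\Big)\leq g_c(\Delta_c+2\kappa).
\end{equation}
This is clear for $h_c\geq m$. For $h_c<m$, the first term is at most
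\[
(h_c/m)^\alpha(1+\Delta_c/h_c)^\alpha(1-\kappa/h_c)^{-\alpha},
\]
and we expand in $1/h_c\leq1/H$.

The second sum in the bracket decreases by $a_s$ at a service. At a swap it increases by at most $2\alpha\kappa a_s$: only the terms with $j<m$ can grow, each is at most $a_s$, and each is multiplied by at most $1+2\alpha\kappa/m$. In the same way, the derivative of the bracket in $v$ is at most $\alpha\kappa G_s$.

For a transition, let $U$ be the sum of these bounds over the one or two servers that move or complete a service. That is, $U$ is the sum of the right sides of (\ref{taylor}), plus $-a_s$ for a service or $2\alpha\kappa a_s$ for each moving server. Then $|U|\leq C$, and by (\ref{nominal})
\begin{equation}\label{U1}
\sum\mathrm{rate}\cdot|U|\leq C\sum_sG_s,\qquad\partial_vV+\sum\mathrm{rate}\cdot U\leq(-1+C\kappa)\sum_sG_s.
\end{equation}

\textbf{C. Arrivals.} The increment of $V$ is at most $U+U'$, where $U'\in[0,2]$ accounts for a customer joining a server $s'$. Write $Q'=Q_{s'}$ and $m'=m_{s'}$. For a transit customer $c$ we can take
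\[
U'=\mathbf{1}\{h_c<m\}\Big[\Phi\Big(\frac{h_c+\Delta_c+AQ'}{m'}\Big)-\Phi\Big(\frac{h_c+\Delta_c}{m'}\Big)\Big]+\Phi\Big(\frac{Q'+1}{m'}\Big).
\]
If $AQ'\leq h_c$, the first term is at most $Cg_cQ'$, by the mean value theorem. Otherwise it is at most $\Phi(3AQ'/m')\leq Ca_{s'}$. The second term is at most $2^\alpha a_{s'}+(m')^{-\alpha}$. Hence
\[
U'\leq C(g_cQ'+a_{s'})+(m')^{-\alpha}.
\]
For an external customer, $U'$ is the sum of the two new terms of $V$, and
\[
U'\leq Ca_{s'}+C(H+f(z))^\alpha(m')^{-\alpha}.
\]
We average $Q'$ over the receiving site, and use (\ref{small}), the inequality $\lambda\leq b$ and the moment condition on $\pi$. This gives
\begin{equation}\label{U2}
\sum\mathrm{rate}\cdot U'\leq Cb\sum_sG_s+(2db+C_H\lambda)\sum_sm_s^{-\alpha}.
\end{equation}

\textbf{D. The choice of constants.} Since $U$ and $U'$ are bounded, for $\theta\leq1$ we have
\[
e^{\theta(U+U')}-1\leq\theta(U+U')+C\theta^2(|U|+U').
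\]
Fix $\kappa$, $\theta$ and an upper bound $b_0\leq1/2$ for $b$, all small and independent of $H$. By (\ref{U1}) and (\ref{U2}), the total coefficient of $\sum_sG_s$ in the drift of $e^{\theta V}$ is then negative. So this drift is at most
\[
2\theta e^{\theta V}(2db+C_H\lambda)\,N\sum_x\big(M+\kappa(|x|+t-v)\big)^{-d-3}.
\]
The integral of the last sum over $v\in[0,t]$ is at most $C_\kappa M^{-2}$. By Gronwall's inequality,
\[
\log\E e^{\theta V(t)}\leq\theta NC_\kappa(4db+2C_H\lambda)M^{-2}.
\]
Now choose $H$ so large that Part B applies and $4dC_\kappa\leq H^2/12$. Then choose $K\geq1$ with $2C_\kappa C_H\leq KH^2/12$, and put $\lambda_0=b_0/K$.
\end{proof}

From now on $H$, $K$ and $\theta$ are fixed, and constants may depend on them.

\begin{proposition}\label{agree}
For each $\lambda\in(0,\lambda_0]$ there is $c=c(\lambda)>0$ such that the following holds for all large $N$ and all $t_*$. With probability at least $1-e^{-cN}$, each pruned network agrees at the origin with its unpruned version up to time $e^{cN}$.
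\end{proposition}

\begin{proof}
Let $bN\geq3$. A transition adds to a node either one customer or the queue of one server from an adjacent node. So a node can be emptied only if, just before, it or one of its neighbors holds at least $bN/3$ customers in one of the pruned networks. By Proposition \ref{expo} with $M=H$ and translation invariance, at any given time this has probability at most $Ce^{-\theta bN/6}$. The transitions at a node have total rate at most $CN$. Hence the mean number of prunings in $B_R$ up to time $t$ is at most $CNR^dte^{-\theta bN/6}$.

If there is no such pruning, a disagreement at the origin requires a chain of rings as in (\ref{chain}). For $R=\lceil C'Nt\rceil$ with $C'$ large, this has probability at most $2^{-R}$. Take $t=e^{cN}$ with $c$ small.
\end{proof}

In a pruned network $n_0\leq bN=K\lambda N$ at all times. This proves Part 1 of Theorem \ref{main2}.

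\subsection{Loss of Memory}

Call a server \emph{red} if its queues in the two pruned networks differ, and \emph{white} otherwise. A coupling with these two colors was used by Rybko, Shlosman and Vladimirov \cite{RSV} for the NLMP of motionless networks at low load. We apply it at finite $N$, with the weights $h_c$.

\begin{proposition}\label{forget}
If $\lambda_0$ is small enough, then for all $t_*\geq0$ and $u>0$ the server at site $(0,1)$ is red at time $t_*+u$ with probability at most $C(u^{-1}+N^{-1/4})$.
\end{proposition}

\begin{proof}
We count the customers of both networks together. Let $NS_x$ be their total weight at node $x$. Let $Nk$ be the number, and $NW$ the total weight, of the customers held by red servers at the origin. Put $w(t)=\E W(t)$. A red server holds at least one customer, so by symmetry the probability in question is at most $w(t_*+u)$.

\textbf{A. Moments.} Put $\gamma_M=bNH^2/(6M^2)$. Proposition \ref{expo} gives $\E n^M\leq\gamma_M$ and $\E(n^M-\gamma_M)_+\leq\min(1/\theta,\gamma_M)$. In one network, the customers at the origin with $h_c\geq M$ have total weight at most $\sum_{i\geq0}2^{i+1}Mn^{2^iM}$. Taking $M=H$, we get $\E S_x\leq2Hb$ and
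\begin{equation}\label{S}
\E(S_x-2Hb)_+\leq\frac CN\sum_{i\geq0}2^i\min(1,N4^{-i})\leq CN^{-1/2}.
\end{equation}
For general $M\geq H$ we get $w\leq M\,\E k+C/M$. This also holds for $0<M<H$, since $w\leq2Hb$. Optimizing over $M$ gives
\begin{equation}\label{k}
\E k\geq c_1w^2,\qquad c_1>0.
\end{equation}

\textbf{B. Drift.} After time $t_*$, the weight held by red servers changes as follows. Pruning, and the change of a server from red to white, can only decrease it.
\begin{itemize}
\item The nominal increments contribute a drift of at most $-1$ for each customer of a red server.
\item A customer served by a red server may go to a uniformly chosen server at a neighboring node $y$. Its own weight gains an extra $AQ'$, and the receiving server may turn red. On average these two effects add at most $(A+1)S_y$.
\item An external customer, or a customer served by a white server, joins the same server in both networks. If that server is white, it stays white. If it is red and holds $Q$ customers in all, the added weight is $2(H+f(z))+AQ$, where $z$ is the new value of $x-D$. For a transit customer $c$ we have $H+f(z)\leq2h_c$. By (\ref{small}), the resulting drift for a red server at $x$ is at most $C\sum_{|y-x|=1}S_y+C\lambda+CbQ$. Here $Q\geq1$.
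\end{itemize}
By translation invariance, the transfer of weight between nodes has zero mean effect at the origin. Therefore, for almost every $t>t_*$,
\[
w'(t)\leq\E\Big[k\Big(-1+Cb+C\sum_{|y|=1}S_y\Big)\Big].
\]
We have $k\leq2b\leq1$. If $\lambda_0$ is small, (\ref{S}) and (\ref{k}) give
\[
w'\leq-\tfrac12\E k+CN^{-1/2}\leq-\tfrac12c_1w^2+CN^{-1/2}.
\]
Comparison with the supersolution $2/(c_1u)+(2C/c_1)^{1/2}N^{-1/4}$ ends the proof.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{main2}]
Let $0<u\leq t\leq e^{cN}$, and take $t_*=t-u$. At time $t$ the queues at site $(0,1)$ in the two unpruned networks have the laws $\nu_N(t)$ and $\nu_N(u)$. By Propositions \ref{agree} and \ref{forget},
\begin{equation}\label{cauchy}
\Vert\nu_N(t)-\nu_N(u)\Vert\leq C\big(u^{-1}+N^{-1/4}+e^{-cN}\big).
\end{equation}
Letting $N\rightarrow\infty$ and using (\ref{finite}), we get $\Vert\mu(t)-\mu(u)\Vert\leq C/u$ for all $t\geq u$. So $\mu(t)$ converges in total variation.

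The queue at a site changes at a rate bounded uniformly in $N$. Hence the functions $\nu_N(\cdot)$ are uniformly Lipschitz, and the convergence (\ref{finite}) is uniform on $[0,u]$. For $t\in[u,e^{cN}]$ we compare $\nu_N(t)$ and $\mu(t)$ with their values at time $u$, using (\ref{cauchy}). This gives
\[
\limsup_{N\rightarrow\infty}\ \sup_{t\leq e^{cN}}\Vert\nu_N(t)-\mu(t)\Vert\leq2C/u.
\]
Since $u$ is arbitrary, the proof is complete.
\end{proof}

\section{Conclusion}

We have shown that a FIFO network on $\Z^d$ with swapping servers cannot carry any positive load forever. At low load the limits $N\rightarrow\infty$ and $t\rightarrow\infty$ do not commute. The equilibrium that the NLMP reaches from the empty state describes a metastable phase, whose lifetime lies between $e^{cN}$ and $e^{CN}$. A droplet of long queues, with a radius that does not depend on $N$, suffices to destroy that phase.

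Our proofs do not identify the constant in the exponent of the lifetime, nor the size of the critical droplet as $\lambda\rightarrow0$. The growth of the droplet also relies on the diffusive scaling of the walk. It remains open whether the network on a non-amenable graph, such as a regular tree, is stable when $\lambda$ and $\beta$ are both small.

\end{document}
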